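\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A proof of the Gale--Nikaid\^o conjecture on global univalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a $C^1$ local diffeomorphism from a compact rectangle in $\R^n$ into $\R^n$. We prove that it is injective whenever no principal minor of its Jacobian matrix vanishes on the boundary of the rectangle, whatever the signs of these minors, and we give a sharp bound for the Lipschitz constant of its inverse. This settles the Gale--Nikaid\^o conjecture in every dimension.
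\end{abstract}

\section{Introduction}

Given a domain $Q\subseteq\R^n$ and a $C^1$ map $F:Q\to\R^n$, the global univalence problem asks for conditions on the Jacobian matrix $DF$ which force $F$ to be injective. When $n=1$ it is enough that the derivative never vanish. When $n\geq2$, the condition $\det DF\neq0$ gives only local injectivity, as the complex exponential shows. The classical remedy is to take for $Q$ a \emph{rectangle}, that is, a product of intervals, and to impose conditions on the \emph{principal minors} of $DF$. These are the determinants of the submatrices $(\partial F_i/\partial x_j)_{i,j\in S}$, where $S$ ranges over the non-empty subsets of $\{1,\dots,n\}$.

This paper concerns the following statement, known as the Gale--Nikaid\^o conjecture. We use the formulation in Xavier's list of open problems on global invertibility \cite[Section 11, problem (v)]{X}.
\begin{quote}
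(\textbf{GN}) If $Q$ is a compact rectangle, $\det DF$ does not vanish on $Q$, and no principal minor of $DF$ vanishes at any point of $\partial Q$, then $F$ is injective.
\end{quote}
In particular, \textbf{GN} asserts that a $C^1$ map on a rectangle is injective if its principal minors vanish nowhere.

The question comes from the theory of international trade. In his study of factor prices, Samuelson \cite{S} suggested that non-vanishing of the \emph{leading} principal minors should imply univalence. Gale and Nikaid\^o \cite{GN} disproved this in 1965. They showed that $F$ is injective on a rectangle if all principal minors are everywhere positive, and that in the plane it suffices for all of them to be non-zero. Inada \cite{I} treated the case in which all principal minors are negative. Garcia and Zangwill \cite{GZ} and Mas-Colell \cite{MC} found that, when $\det DF>0$, the positivity of the remaining minors is needed only on the boundary; Mas-Colell's theorem uses only some of these minors and applies to more general convex sets. An account of this period is given in Parthasarathy's monograph \cite{P}. Later, Parthasarathy and Ravindran \cite{PR} obtained results in $\R^4$ for Jacobians of Leontief type, and Olech, Parthasarathy and Ravindran \cite{OPR} proved univalence in $\R^n$ when the determinant has the sign opposite to that of all the proper principal minors. To our knowledge, arbitrary patterns of signs have not been handled in any dimension $n\geq4$, even when the minors are assumed to be non-zero throughout $Q$. Our purpose is to prove \textbf{GN} for all $n$, together with a quantitative estimate.

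The difficulty is already visible for a single matrix $A$. If its principal minors are positive, there is a vector $u\geq0$ with $Au>0$, and Gale and Nikaid\^o use such vectors to move through the rectangle while controlling every component of $F$. For other signs there may be no such vector, and which orthants are met by the image of the positive orthant can change as $A$ varies. What does not change is the parity of the number of solutions to a generic linear complementarity problem. This invariant goes back to Murty \cite{M}; see \cite[Chapter 6]{CPS} for its interpretation as a degree.

Our main observation is that these parities, taken over all principal submatrices and all pairs of orthants, are the coefficients of a homologically non-trivial cycle. Each point of the cycle specifies a linear combination $\lambda\cdot F$ of the components of $F$ which can be increased, near $\partial Q$, while every coordinate moves monotonically in a prescribed direction. This gives a family of paths issuing from any interior point, along none of which $F$ can return to its initial value, and the topology of the cycle forces these paths to cover the interior of $Q$. The idea of combining the height functions $\lambda\cdot F$ with degree theory appears, for maps on all of $\R^n$ satisfying a Palais--Smale condition, in the work of Nollet and Xavier \cite{NX}.

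Section 2 contains the linear algebra and the construction of the cycle. The main theorem and two corollaries are proved in Section 3. In Section 4 we show that no principal minor can be left out of the hypotheses, and give applications to optimal transportation and to factor prices.

\section{Preliminaries and definitions}

All rectangles have non-empty interior. A map on a rectangle is $C^1$ if it has continuous partial derivatives, taken to be one-sided where necessary. We write $|\cdot|$ for the Euclidean norm and set $N=\{1,\dots,n\}$. For $J\subseteq N$, we identify $\R^J$ with the space of vectors in $\R^n$ which vanish outside $J$.

For an $n\times n$ matrix $A$ and $S\subseteq N$, let $A_S$ be the principal submatrix with rows and columns in $S$, with the convention $\det A_\emptyset=1$. As is customary in complementarity theory, we call $A$ \emph{non-degenerate} if $\det A_S\neq0$ for all $S$. Let
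\begin{equation*}
m(A)=\min_{|v|=1}|Av|,\qquad m_*(A)=\min_{\emptyset\neq S\subseteq N}m(A_S).
\end{equation*}
Both quantities are continuous in $A$, and $A$ is non-degenerate if and only if $m_*(A)>0$.

Suppose that $A$ is non-degenerate. Fix a non-empty set $J\subseteq N$ and two sign vectors $\sigma,\tau\in\{-1,1\}^J$. For $q\in\R^n$, define $H_q:\R^J\to\R^J$ by
\begin{equation*}
H_q(u)_j=\min\big\{\sigma_ju_j,\ \tau_j(Au-q)_j\big\},\qquad j\in J.
\end{equation*}
The equation $H_q(u)=0$ is a linear complementarity problem. If $u$ solves it and $S=\{j:u_j\neq0\}$, then $(Au-q)_j=0$ for all $j\in S$. Hence
\begin{equation}\label{bound}
A_Su_S=q_S\qquad\text{and}\qquad |u|\leq\frac{|q|}{m_*(A)}.
\end{equation}
The Brouwer degree of $H_q$ at $0$, relative to a sufficiently large ball, is therefore well defined. By \eqref{bound} and homotopy invariance, it does not depend on $q$.

\begin{definition}
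We denote by $d_A(J,\sigma,\tau)\in\mathbb{Z}_2$ the degree of $H_q$ modulo $2$. For $J=\emptyset$, where $\sigma$ and $\tau$ are empty, we set $d_A(J,\sigma,\tau)=1$.
\end{definition}

The first two parts of the next lemma, and the counting formula used in the third, are standard consequences of degree theory. We include the short proofs.

\begin{lemma}\label{degree}
The numbers $d_A(J,\sigma,\tau)$ have the following properties.
\begin{enumerate}
\item They are locally constant functions of $A$ on the set of non-degenerate matrices.
\item Suppose $d_A(J,\sigma,\tau)=1$, and let $\lambda\in\R^J$ be a unit vector with $\tau_j\lambda_j\geq0$ for all $j\in J$. Then there is $u\in\R^J$ such that
\begin{equation*}
\sigma_ju_j\geq0\ \text{ for all }j\in J,\qquad |u|\leq\frac1{m_*(A)},\qquad \lambda\cdot Au\geq1.
\end{equation*}
\item For every $J\subseteq N$, possibly empty, every $k\notin J$ and every $\sigma_k\in\{-1,1\}$,
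\begin{equation}\label{relation}
d_A(J,\sigma,\tau)=\sum_{\tau_k=\pm1}d_A\big(J\cup\{k\},(\sigma,\sigma_k),(\tau,\tau_k)\big)\quad\text{in }\mathbb{Z}_2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The map $H_0$ depends continuously on $A$ and, by \eqref{bound}, vanishes only at the origin. This proves the first assertion.

If $d_A(J,\sigma,\tau)=1$, then $H_\lambda$ has a zero $u$. It satisfies $\sigma_ju_j\geq0$, and $|u|\leq1/m_*(A)$ by \eqref{bound}. Multiplying the inequalities $\tau_j(Au-\lambda)_j\geq0$ by $\tau_j\lambda_j\geq0$ and summing over $j\in J$ gives $\lambda\cdot Au\geq|\lambda|^2=1$. This proves the second assertion.

For the third, we compute all the degrees with the same generic $q\in\R^n$. For each $S\subseteq N$, let $u^S\in\R^S$ be the unique vector for which $w^S:=Au^S-q$ vanishes on $S$. Each of the numbers $u^S_j$, $j\in S$, and $w^S_j$, $j\notin S$, is a non-zero linear function of $q$: the former is given by a row of $A_S^{-1}$, and in the latter $q_j$ has coefficient $-1$. Choose $q$ so that none of these finitely many numbers is zero.

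Call $S\subseteq J$ \emph{admissible} for $(J,\sigma,\tau)$ if
\begin{equation*}
\sigma_ju^S_j>0\ \text{ for all }j\in S\qquad\text{and}\qquad\tau_jw^S_j>0\ \text{ for all }j\in J\setminus S.
\end{equation*}
By \eqref{bound}, the zeros of $H_q$ are exactly the vectors $u^S$ with $S$ admissible, and these are distinct because $u^S$ has support $S$. Near such a zero, $H_q$ is the affine map with components $\tau_j(Au-q)_j$ for $j\in S$ and $\sigma_ju_j$ for $j\in J\setminus S$. Its determinant is $\pm\det A_S\neq0$. Thus $d_A(J,\sigma,\tau)$ is the parity of the number of admissible sets. This also holds for $J=\emptyset$, where $S=\emptyset$ is admissible.

Now count the admissible sets for the two terms on the right of \eqref{relation}. If $k\in S$, the admissibility of $S$ does not involve $\tau_k$, so $S$ is counted twice or not at all. If $k\notin S$, then $S$ is counted exactly once when it is admissible for $(J,\sigma,\tau)$, namely for $\tau_k=\operatorname{sign}w^S_k$, and otherwise it is not counted. This proves \eqref{relation}.
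\end{proof}

Let $C=[-1,1]^n$, and let $\mathbb{S}^{n-1}$ be the unit sphere in $\R^n$. For non-empty $J\subseteq N$ and $\sigma,\tau\in\{-1,1\}^J$, set
\begin{align*}
C(J,\sigma)&=\{s\in C:\ s_j=\sigma_j\text{ for all }j\in J\},\\
\Lambda(J,\tau)&=\{\lambda\in\mathbb{S}^{n-1}\cap\R^J:\ \tau_j\lambda_j\geq0\text{ for all }j\in J\}.
\end{align*}
The first set is a face of the cube, of dimension $n-|J|$. The second is a spherical simplex of dimension $|J|-1$. Their product has dimension $n-1$ for every $J$.

\begin{definition}
For a non-degenerate matrix $A$, let $Z_A\subseteq\partial C\times\mathbb{S}^{n-1}$ be the union of the sets $C(J,\sigma)\times\Lambda(J,\tau)$ over all triples with $J\neq\emptyset$ and $d_A(J,\sigma,\tau)=1$.
\end{definition}

The set $Z_A$ is compact and, by Lemma \ref{degree}, depends only on the connected component of $A$ in the set of non-degenerate matrices. The relations \eqref{relation} have the following geometric consequence.

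\begin{lemma}\label{cycle}
Let $n\geq2$ and let $A$ be non-degenerate. Then the map $Z_A\to\R^n\setminus\{0\}$, $(s,\lambda)\mapsto s$, is not homotopic to a constant.
\end{lemma}

\begin{proof}
The faces $C(J,\sigma)$ and the simplices $\Lambda(J,\tau)$ form regular cell decompositions of $\partial C$ and $\mathbb{S}^{n-1}$. Give $\partial C\times\mathbb{S}^{n-1}$ the product decomposition, in which $Z_A$ is a subcomplex. We use cellular chains with coefficients in $\mathbb{Z}_2$, so that the boundary of a cell is the sum of its facets. Consider the $(n-1)$-chain of $Z_A$ given by
\begin{equation*}
\zeta=\sum_{J\neq\emptyset}\ \sum_{\sigma,\tau\in\{-1,1\}^J}d_A(J,\sigma,\tau)\,\big[C(J,\sigma)\times\Lambda(J,\tau)\big].
\end{equation*}
A facet of one of these cells is obtained either by fixing one more coordinate of $s$ or, when $|J|\geq2$, by setting one more coordinate of $\lambda$ equal to zero. In either case, after renaming the index sets, it has the form
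\begin{equation*}
C\big(J\cup\{k\},(\sigma,\sigma_k)\big)\times\Lambda(J,\tau),\qquad J\neq\emptyset,\quad k\notin J.
\end{equation*}
This cell is a facet of exactly three of the cells in the sum: the one indexed by $(J,\sigma,\tau)$, and the two indexed by $(J\cup\{k\},(\sigma,\sigma_k),(\tau,\pm1))$. Its coefficient in $\partial\zeta$ is therefore zero by \eqref{relation}. Hence $\zeta$ is a cycle.

The projection onto $\partial C$ is a cellular map. It sends the cells of $\zeta$ with $|J|\geq2$ into the $(n-2)$-skeleton, and it sends a cell with $J=\{k\}$ homeomorphically onto the facet $C(\{k\},\sigma_k)$. In the image of $\zeta$, this facet has coefficient
\begin{equation*}
d_A(\{k\},\sigma_k,1)+d_A(\{k\},\sigma_k,-1)=1,
\end{equation*}
by \eqref{relation} with $J=\emptyset$. The image of $\zeta$ is thus the sum of all facets of $C$, which represents the non-zero class in $H_{n-1}(\R^n\setminus\{0\};\mathbb{Z}_2)$. Since $n-1\geq1$, a map homotopic to a constant would send $\zeta$ to the zero class.
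\end{proof}

\section{Global univalence}

The following theorem contains \textbf{GN}.

\begin{theorem}\label{main}
Let $Q\subset\R^n$ be a compact rectangle and let $F:Q\to\R^n$ be $C^1$. Assume that:
\begin{enumerate}
\item $\det DF(x)\neq0$ for every $x\in Q$.
\item $DF(x)$ is non-degenerate for every $x\in\partial Q$.
\end{enumerate}
Then $F$ is injective. More precisely,
\begin{equation}\label{estimate}
|F(b)-F(a)|\geq\kappa\,|b-a|\qquad\text{for all }a,b\in Q,
\end{equation}
where
\begin{equation*}
\kappa=\min\Big\{\min_{x\in Q}m(DF(x)),\ \min_{x\in\partial Q}m_*(DF(x))\Big\}>0.
\end{equation*}
\end{theorem}

\begin{proof}
For $n=1$ this follows from the mean value theorem, so let $n\geq2$. After a translation, we may write $Q=\prod_{j}[-\ell_j,\ell_j]$. Set $\rho(x)=\max_j|x_j|/\ell_j$, so that $Q=\{\rho\leq1\}$. By continuity, it suffices to prove that $|F(b)-F(a)|\geq\kappa'|b-a|$ whenever $a$ and $b$ are interior points of $Q$ and $0<\kappa'<\kappa$.

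Choose $r<1$ so close to $1$ that $\rho(a)<r$, $\rho(b)<r$ and
\begin{equation*}
m_*(DF(x))>\kappa'\qquad\text{for all }x\in K:=\{r\leq\rho\leq1\}.
\end{equation*}
The set $K$ is connected because $n\geq2$. Hence $Z:=Z_{DF(x)}$ is the same for all $x\in K$. We will construct a family of paths starting at $a$, parametrized by $z=(s,\lambda)\in Z$, along which the desired inequality holds. We will then show that one of them passes through $b$.

\medskip
\emph{Step 1: a family of vector fields.} We claim that there is a Lipschitz map $V:Z\times Q\to\R^n$ whose value $v=V(s,\lambda,x)$ at each point satisfies
\begin{gather}
|v|\leq1/\kappa',\qquad\lambda\cdot DF(x)v\geq1,\label{ascent}\\
\text{if }x\in K,\text{ then }s_jv_j>0\text{ for every }j\text{ with }v_j\neq0.\label{monotone}
\end{gather}

Fix a point $p=(s,\lambda,x)\in Z\times Q$. If $x\notin K$, let $u=DF(x)^{-1}\lambda$. If $x\in K$, choose $(J,\sigma,\tau)$ with $d_{DF(x)}(J,\sigma,\tau)=1$ and $(s,\lambda)\in C(J,\sigma)\times\Lambda(J,\tau)$, and let $u\in\R^J$ be the vector given by the second part of Lemma \ref{degree}. Since $s_j=\sigma_j$ for $j\in J$, this vector satisfies \eqref{monotone}. In both cases $|u|<1/\kappa'$ and $\lambda\cdot DF(x)u\geq1$.

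Multiplying $u$ by a number slightly larger than $1$, we obtain a vector $v_p$ for which both inequalities in \eqref{ascent} are strict. The fixed vector $v_p$ then satisfies \eqref{ascent} and \eqref{monotone} at all points in a neighbourhood $U_p$ of $p$ in $Z\times Q$. Indeed, if $x\in K$, the strict inequalities in \eqref{monotone} persist under small changes of $s$. If $x\notin K$, we can take $U_p$ disjoint from the closed set $Z\times K$.

Cover the compact metric space $Z\times Q$ by finitely many of the $U_p$, take a Lipschitz partition of unity $\{\psi_p\}$ subordinate to this cover, and set $V=\sum_p\psi_pv_p$. At each point, the vectors satisfying \eqref{ascent} and \eqref{monotone} form a convex set, since the conclusion of \eqref{monotone} says that each $v_j$ is a non-negative multiple of $s_j$. Hence $V$ has the required properties.

\medskip
\emph{Step 2: the estimate along trajectories.} For $z=(s,\lambda)\in Z$, let $x(t,z)$ solve
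\begin{equation*}
\frac{dx}{dt}=\big(1-\rho(x)\big)V(z,x),\qquad x(0,z)=a.
\end{equation*}
The right hand side is Lipschitz in $(z,x)$ and vanishes on $\partial Q$. The solution therefore exists for all $t\geq0$, stays in the interior of $Q$, and depends continuously on $(t,z)$. Put
\begin{equation*}
\theta(t,z)=\int_0^t\big(1-\rho(x(t',z))\big)\,dt'.
\end{equation*}
Integrating the two inequalities in \eqref{ascent}, and recalling that $|\lambda|=1$, we obtain
\begin{equation}\label{along}
\begin{split}
|F(x(t,z))-F(a)|&\geq\lambda\cdot\big(F(x(t,z))-F(a)\big)\\
&\geq\theta(t,z)\geq\kappa'\,|x(t,z)-a|.
\end{split}
\end{equation}
It remains to show that $x(t,z)=b$ for some $t$ and $z$.

\medskip
\emph{Step 3: the position at a large time.} Fix $T>\operatorname{diam}F(Q)/(1-r)$. We claim that for each $z=(s,\lambda)\in Z$ there is an index $j$ such that
\begin{equation}\label{sign}
s_j\big(x_j(T,z)-b_j\big)>0.
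\end{equation}
Fix $z$ and write $x(t)$ for $x(t,z)$. If $\rho(x(t))\leq r$ for all $t\in[0,T]$, then $\theta(T,z)\geq(1-r)T>\operatorname{diam}F(Q)$, contrary to \eqref{along}. Hence there are a time $t_1\leq T$, an index $j$ and a sign $e\in\{-1,1\}$ with $ex_j(t_1)>r\ell_j$.

Since $|a_j|<r\ell_j$, there is a last time $t_0<t_1$ at which $ex_j(t_0)=r\ell_j$. On $[t_0,t_1]$ the trajectory lies in $K$, and $ex_j$ has a positive derivative at some point of this interval. By \eqref{monotone}, it follows that $es_j>0$. Applying \eqref{monotone} again, we see that the derivative of $ex_j$ is non-negative at every time at which $ex_j\geq r\ell_j$. Consequently
\begin{equation*}
ex_j(T)\geq ex_j(t_1)>r\ell_j>|b_j|.
\end{equation*}
Together with $es_j>0$, this gives \eqref{sign}.

\medskip
\emph{Step 4: some trajectory meets $b$.} Suppose that $x(t,z)\neq b$ for all $t\in[0,T]$ and $z\in Z$. Then $(t,z)\mapsto x(t,z)-b$ is a homotopy, with values in $\R^n\setminus\{0\}$, from the constant map $a-b$ to the map $z\mapsto x(T,z)-b$. By \eqref{sign}, the segment joining $x(T,z)-b$ to $s$ does not contain the origin, as its endpoints have $j$th coordinates of the same strict sign. The map $(s,\lambda)\mapsto s$ from $Z$ to $\R^n\setminus\{0\}$ is therefore homotopic to a constant, which contradicts Lemma \ref{cycle}.

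Thus $b=x(t,z)$ for some $t$ and $z$, and \eqref{along} yields $|F(b)-F(a)|\geq\kappa'|b-a|$.
\end{proof}

The constant in \eqref{estimate} cannot be improved, as it is attained by every invertible diagonal linear map. On rectangles which need not be closed or bounded, we obtain the following analogue of Rolle's theorem.

\begin{corollary}\label{rolle}
Let $\Omega\subseteq\R^n$ be any rectangle and let $F:\Omega\to\R^n$ be $C^1$. For $a,b\in\Omega$, let $R(a,b)$ be the product of the closed segments joining $a_i$ to $b_i$. Then
\begin{equation*}
|F(b)-F(a)|\geq|b-a|\min_{x\in R(a,b)}m_*(DF(x)).
\end{equation*}
In particular, if $F(a)=F(b)$ and $a\neq b$, some principal minor of $DF$ vanishes at a point of $R(a,b)$. If no principal minor vanishes anywhere in $\Omega$, then $F$ is injective.
\end{corollary}

\begin{proof}
We may assume that the minimum is positive and that $I=\{i:a_i\neq b_i\}$ is non-empty. Regard $R(a,b)$ as a compact rectangle in the variables $(x_i)_{i\in I}$. The map $(F_i)_{i\in I}$ on this rectangle has Jacobian matrix $(DF)_I$, whose principal submatrices are principal submatrices of $DF$. Theorem \ref{main}, applied to this map, gives the inequality.
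\end{proof}

When the Jacobian matrix is sparse, some of its principal minors may vanish identically. Such minors can be allowed.

\begin{corollary}
Let $Q$ be a compact rectangle and let $F:Q\to\R^n$ be $C^1$, with $\det DF\neq0$ on $Q$. Suppose that each principal minor of $DF$ is either nowhere zero on $\partial Q$ or identically zero on $\partial Q$. Then $F$ is injective on the interior of $Q$.
\end{corollary}

\begin{proof}
For $\epsilon>0$, define $F^\epsilon_i(x)=F_i(x)+\epsilon^{2^i}x_i$. Writing $\nu(U)=\sum_{i\in U}2^i$, we have
\begin{equation*}
\det(DF^\epsilon)_S=\sum_{U\subseteq S}\epsilon^{\nu(U)}\det(DF)_{S\setminus U}.
\end{equation*}
The exponents $\nu(U)$ are distinct. On $\partial Q$, each coefficient is either identically zero or bounded away from zero, and the coefficient for $U=S$ is $1$. For small $\epsilon$, the non-zero term of lowest order therefore dominates, uniformly on $\partial Q$. Thus $F^\epsilon$ satisfies both hypotheses of Theorem \ref{main} for all small $\epsilon$, and is injective.

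Suppose that $F(a)=F(b)=y$ for distinct interior points $a$ and $b$. Then $F$ has degree $\pm1$ at $y$ on each of two small disjoint balls around them. For small $\epsilon$ the same is true of $F^\epsilon$, which then takes the value $y$ in both balls. This is a contradiction.
\end{proof}

\section{Examples}

We first illustrate the cycle $Z_A$ and test the hypotheses of Theorem \ref{main}. We then turn to two problems in which univalence is the condition to be verified.

\begin{example}(The cycle for two sign patterns)
If all principal minors of $A$ are positive, the same holds along the segment joining $A$ to the identity matrix. For the identity, $H_0$ is the product of the maps $u_j\mapsto\min\{\sigma_ju_j,\tau_ju_j\}$, so $d_A(J,\sigma,\tau)=1$ exactly when $\tau=\sigma$. In this case the paths in our proof move in the directions given by the signs of $\lambda$, in keeping with the original argument of Gale and Nikaid\^o.

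Now consider
\begin{equation*}
A=\begin{pmatrix}1&-2\\-2&1\end{pmatrix},\qquad J=\{1,2\},\qquad\sigma=(1,1).
\end{equation*}
There is no $u\geq0$ with $Au>0$. With $q=(1,1)$, the numbers of admissible sets for $\tau=(1,1)$, $(1,-1)$, $(-1,1)$ and $(-1,-1)$ are $0$, $1$, $1$ and $3$. Over the vertex $s=(1,1)$, the cycle therefore joins $\lambda=(1,0)$ to $\lambda=(0,1)$ the long way around the circle.
\end{example}

\begin{example}(No principal minor can be omitted)
For every $n$ and every non-empty $S\subseteq N$, there is a non-injective polynomial map on a compact rectangle whose principal minors are all positive everywhere, except for the one indexed by $S$.

We may take $S=\{1,\dots,k\}$. Let $\pi$ be the cyclic permutation $1\mapsto2\mapsto\dots\mapsto k\mapsto1$ of $S$, let $Q=[-1,1]^k\times[-\frac1{8n},\frac1{8n}]^{n-k}$, and set
\begin{align*}
F_1(x)&=x_1-x_{\pi(1)}+\frac{x_1-x_1^3}{4}-x_1\sum_{j>k}x_j,\\
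F_i(x)&=x_i-x_{\pi(i)}\qquad\text{for }2\leq i\leq k,\\
F_j(x)&=x_j+\frac{x_1^2}{2}\qquad\ \ \text{for }j>k.
\end{align*}
The two points $\pm(1,\dots,1,0,\dots,0)$, with $k$ non-zero entries, have the same image.

Let $J\subseteq N$ be non-empty. If $1\notin J$, then $(DF)_J$ is triangular and has determinant $1$. If $1\in J$, we eliminate the variables in $J\setminus S$ by taking a Schur complement. With
\begin{equation*}
h=\frac{1-3x_1^2}{4}-\sum_{j>k}x_j+|J\setminus S|\,x_1^2,
\end{equation*}
this gives $\det(DF)_J=h$ when $J\supseteq S$, and $\det(DF)_J=1+h$ otherwise. On $Q$ we always have $h\geq-\frac58$, and $h\geq\frac18$ when $J\setminus S$ is non-empty. Hence $\det(DF)_J>0$ on $Q$ for every $J\neq S$.
\end{example}

\begin{example}(The twist condition)
Let $X\subseteq\R^n$ be open, let $Y\subset\R^n$ be a compact rectangle, and let $c$ be a $C^2$ cost function on $X\times Y$. The cost is called \emph{twisted} if $y\mapsto D_xc(x,y)$ is injective for every $x$. Suppose that $\mu$ is an absolutely continuous probability measure with compact support in $X$, and that $\mu'$ is any probability measure on $Y$. For a twisted cost, the optimal transportation plan from $\mu$ to $\mu'$ is unique and is concentrated on the graph of a map; see \cite{L} or \cite[Theorem 10.28]{V}.

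Twistedness is a global condition, and Theorem \ref{main} gives a pointwise test for it. It holds whenever the matrix of mixed derivatives $D^2_{xy}c$ is invertible on $X\times Y$ and has no vanishing principal minor on $X\times\partial Y$.
\end{example}

\begin{example}(Factor price equalization)
Consider an economy with $n$ goods and $n$ factors, in which the unit cost of good $i$ is a positive $C^1$ function $c_i(w)$ of the factor prices $w\in(0,\infty)^n$. If every good is produced, the prices of goods satisfy $p_i=c_i(w)$. Samuelson's question \cite{S} is whether $p$ determines $w$.

In logarithmic coordinates, $w\mapsto p$ is a map of $\R^n$ into itself whose Jacobian is the matrix of factor shares $\partial\log c_i/\partial\log w_j$. Suppose that, for some fixed ordering of the goods, no principal minor of this matrix ever vanishes. Then Corollary \ref{rolle} shows that $p$ determines $w$. Thus Samuelson's criterion becomes correct, with no restriction on signs, once it is imposed on all principal minors in place of the leading ones.
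\end{example}

\end{document}
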